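\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newenvironment{pf}{{\it Proof.}}{QED\vspace{3mm}}

\title{Algebraically irreducible representations of $\ell^1$-crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that an infinite-dimensional irreducible $*$-representation of the Banach $*$-algebra $\ell^1(\Sigma)$ of a homeomorphism of a compact Hausdorff space is never algebraically irreducible, as Kishimoto and Tomiyama expected. In fact every algebraically irreducible representation on a Banach space not containing $c_0$ is induced from a point. The latter statement holds for all actions of a countable group if and only if the group has no ICC quotient. For an action of a countable virtually solvable group $G$ on a unital C$^*$-algebra $A$, we show that an irreducible $*$-representation of $\ell^1(G,A)$ is algebraically irreducible exactly when its restriction to $A$ is a finite direct sum of irreducible representations. This fails for a finitely generated amenable group, already with $A=\C$.
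\end{abstract}

\section{Introduction}

Let $G$ be a countable discrete group and $\alpha$ an action of $G$ on a unital C$^*$-algebra $A$. The Banach $*$-algebra $\ell^1(G,A)$ consists of the series $b=\sum_g a_g\delta_g$ with $a_g\in A$ and $\|b\|_1=\sum_g\|a_g\|<\infty$, subject to
$$
\delta_g\delta_h=\delta_{gh},\qquad \delta_g^*=\delta_{g^{-1}},\qquad \delta_ga\delta_g^*=\alpha_g(a).
$$
If $A=C(X)$ for a compact Hausdorff $G$-space $X$, we put $\Sigma=(X,G)$ and write $\ell^1(\Sigma)$. The classical case is $G=\Z$, generated by a homeomorphism $\sigma$.

A representation is {\em topologically irreducible} if it has no non-trivial closed invariant subspace, and {\em algebraically irreducible} if it has no non-trivial invariant subspace at all. For $*$-representations of a C$^*$-algebra the two notions agree by Kadison's theorem \cite{Kad}. For $\ell^1$-algebras they differ. Bekes \cite{Bek75} showed that a unitary representation of a non-compact group with a non-zero positive definite coefficient vanishing at infinity is not algebraically irreducible for the group algebra. For $G=\Z$, de Jeu and Tomiyama \cite{JT} attached to each aperiodic point a representation of $\ell^1(\Sigma)$ on $\ell^p(\Z)$, which is algebraically irreducible for $p=1$ but only topologically irreducible for $1<p<\infty$. Kishimoto and Tomiyama \cite{KT} expected that no infinite-dimensional irreducible $*$-representation of $\ell^1(\Sigma)$ is algebraically irreducible when $G=\Z$. They proved this for metrizable $X$ when the ergodic measure $\mu$ underlying the representation is non-atomic and satisfies
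\begin{equation}\label{small}
\inf_{\mu(B)>0}\ \sup_{g\in G}\ \mu(gB)=0,
\end{equation}
and they verified (\ref{small}) when $\mu$ is invariant or $\sigma$ is an isometry.

We will show that for $G=\Z$ condition (\ref{small}) holds for every non-atomic ergodic measure (Proposition \ref{atomic}). This confirms the expectation in full, and it leads to a classification that does not involve the involution: on a Banach space containing no copy of $c_0$, the only infinite-dimensional algebraically irreducible representations are those of \cite{JT} on $\ell^1(\Z)$ (Corollary \ref{integers}). In particular there are none on reflexive spaces. We also determine the groups for which such a classification is valid. They are the groups with no ICC quotient, and so, among finitely generated groups, the virtually nilpotent ones (Theorem \ref{banach}). The negative half of this statement is deduced from the theorem of Frisch, Hartman, Tamuz and Vahidi Ferdowsi on Poisson boundaries \cite{FHTV}.

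Thus (\ref{small}) can fail for solvable groups. Nevertheless the conclusion for Hilbert spaces remains true for them, and we prove in Section 4, by a different method, an exact criterion for all virtually solvable groups and all unital C$^*$-algebras $A$ (Theorem \ref{hilbert}). For $A=\C$ it says that an algebraically irreducible unitary representation of such a group is finite-dimensional. In the last section we use a Bernoulli shift to show that this does not extend to amenable groups, even finitely generated ones (Theorem \ref{example}).

\section{Norming sets}

By a representation of $\ell^1(G,A)$ on a Banach space $E\neq0$ we mean a bounded unital homomorphism $\pi$ into the bounded operators on $E$. Passing to the equivalent norm $\sup_{\|b\|_1\leq1}\|\pi(b)\xi\|$ we may assume that $\pi$ is contractive. Every algebraically irreducible representation on a vector space is of this kind, for a unique Banach space topology (see Section 2 of \cite{JT}). We write $U_g=\pi(\delta_g)$ and $a\xi=\pi(a)\xi$. For a finite set $S\subset E$ and $\eta\in E^*$ put
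\begin{equation}\label{pS}
p_S(\eta)=\sup\{|\lan aU_g\xi,\eta\ran|\ :\ \xi\in S,\ g\in G,\ a\in A,\ \|a\|\leq1\}.
\end{equation}
We call $S$ {\em norming} if there is a $c>0$ with $p_S(\eta)\geq c\|\eta\|$ for all $\eta$. The following is a dual form of the closed graph argument used in \cite{KT}.

\begin{lem}\label{norming}
A finite set $S$ is norming if and only if $E=\sum_{\xi\in S}\pi(\ell^1(G,A))\xi$. A topologically irreducible representation is algebraically irreducible if and only if it has a norming set.
\end{lem}
\begin{pf}
Let $T$ be the map $(b_\xi)\mapsto\sum_{\xi\in S}\pi(b_\xi)\xi$ on the $\ell^1$-sum of $|S|$ copies of $\ell^1(G,A)$. Then $\|T^*\eta\|=p_S(\eta)$, and $T$ is onto if and only if $T^*$ is bounded below. This proves the first statement and the `only if' part of the second.

A norming set remains norming if its vectors are moved by less than $c/2$. In a topologically irreducible representation a non-zero invariant subspace is dense. Hence it contains a norming set if there is one, and then it equals $E$.
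\end{pf}

When $A=\C$, a norming vector embeds $E^*$ in $\ell^\infty(G)$ as a closed left invariant subspace. Reflexive subspaces of this kind were considered by Glicksberg \cite{Gli} and by Bekes \cite{Bek82}, who gave an infinite-dimensional example for a suitable group.

\section{Wandering sets}

In this section $A=C(X)$, with $X$ compact Hausdorff. Measures on $X$ are Radon measures and subsets of $X$ are Borel.

Let $x\in X$ have stabilizer $G_x$, and let $\rho$ be a contractive algebraically irreducible representation of $\ell^1(G_x)$ on $E_0$. Consider the space of functions $\zeta:G\to E_0$ such that $\zeta(gh)=\rho(\delta_h)^{-1}\zeta(g)$ for $h\in G_x$ and $\sum_{gG_x\in G/G_x}\|\zeta(g)\|<\infty$. Then $\ell^1(\Sigma)$ acts on this space by
$$
(f\zeta)(g)=f(gx)\zeta(g),\qquad (U_k\zeta)(g)=\zeta(k^{-1}g).
$$
A representation is {\em induced from a point} if it is equivalent to one of these under a bounded invertible operator. In that case the operators $\pi(f)$, $f\in C(X)$, have a common eigenvector.

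\begin{lem}\label{measure}
Let $\pi$ be an algebraically irreducible representation of $\ell^1(\Sigma)$ on a Banach space $E$ with no subspace isomorphic to $c_0$. Then $\pi(f)=\int f\,dP$ for a strongly countably additive measure $P$ whose values are contractive projections, with $P(B)P(B')=P(B\cap B')$ and $U_gP(B)U_g^{-1}=P(gB)$. There is an ergodic quasi-invariant probability measure $\mu$ with the same null sets as $P$, and $\mu$ does not satisfy {\rm(\ref{small})}.
\end{lem}
\begin{pf}
By a theorem of Pe{\l}czy\'nski, every bounded operator from $C(X)$ to $E$ is weakly compact, and so is integration against a regular countably additive $E$-valued measure (Section VI.2 of \cite{DU}). For the operator $f\mapsto f\xi$ denote this measure by $B\mapsto P(B)\xi$, and put $m_{\xi,\eta}(B)=\lan P(B)\xi,\eta\ran$. Uniqueness in the Riesz representation theorem shows that $P(B)$ is a linear contraction, that $P$ is covariant, and that $m_{f\xi,\eta}=f\,m_{\xi,\eta}=m_{\xi,\pi(f)^*\eta}$. Hence $P(B)$ commutes with $\pi(f)$ and $m_{P(B)\xi,\eta}=1_B\,m_{\xi,\eta}$, which gives multiplicativity.

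Fix $\xi\neq0$. By Rybakov's theorem (Section IX.2 of \cite{DU}) there is an $\eta_0$ such that, with $\mu_0=|m_{\xi,\eta_0}|$,
\begin{equation}\label{control}
\|P(B)\xi\|\to0\quad\mbox{as}\quad\mu_0(B)\to0.
\end{equation}
Conversely $P(B)\xi=0$ implies $\mu_0(B)=0$, by multiplicativity. Let $\mu=\sum_gt_g\,g\mu_0$, with constants $t_g>0$ making $\mu$ a probability measure. Then $\mu(B)=0$ if and only if $P(B)U_g\xi=0$ for all $g$, that is, $P(B)=0$. If $B$ is invariant then so is $P(B)E$. Thus $\mu$ is ergodic.

If $\mu(B)>0$, choose a unit vector $\eta\in P(B)^*E^*$. As $\{\xi\}$ is norming,
$$
c\leq p_{\{\xi\}}(\eta)\leq\sup_g\|P(B)U_g\xi\|=\sup_g\|P(g^{-1}B)\xi\|.
$$
By (\ref{control}), $\sup_g\mu(gB)$ is bounded below independently of $B$.
\end{pf}

Let $\mu$ be a quasi-invariant probability measure on $X$. For a subset $L\subset G$ we say that $B\subset X$ is {\em $L$-wandering} if $Lx\cap B\subset\{x\}$ for all $x\in B$. Note that fixed points are allowed.

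\begin{lem}\label{thin}
If $\mu(B)>0$ and $Lx\cap B$ is finite for all $x\in B$, then $B$ contains a non-null $L$-wandering set.
\end{lem}
\begin{pf}
The Borel sets $B_F=\{x\in B: Lx\cap B\subset Fx\}$, for finite $F\subset L$, form a countable cover of $B$. So some $B_F$ is non-null, and an $F$-wandering subset of $B_F$ is $L$-wandering. Treating the elements of $F$ one after another, we may therefore assume that $L=\{g\}$. If the points of $B$ fixed by $g$ form a non-null set, we take this set. Otherwise $B$ contains a non-null compact set $C$ without fixed points. Cover $C$ by finitely many open sets $O$ with $gO\cap O=\emptyset$, and take one of the sets $C\cap O$.
\end{pf}

\begin{lem}\label{limit}
Suppose that $\mu$ does not satisfy {\rm(\ref{small})}. Let $L_1\subset L_2\subset\cdots$ be conjugation invariant subsets of $G$ whose union $N$ is a subgroup. If there is a non-null $L_n$-wandering set for each $n$, then there is a non-null $N$-wandering set.
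\end{lem}
\begin{pf}
Translates of an $L_n$-wandering set are $L_n$-wandering. Hence there are a $c>0$ and $L_n$-wandering sets $B_n$ with $\mu(B_n)\geq c$. Let $f\geq0$ be a weak$^*$ cluster point of $(1_{B_n})$ in $L^\infty(X,\mu)$, so that $\int f\,d\mu\geq c$.

Let $g_1,\ldots,g_r\in N$ and let $O$ be the open set where $g_1x,\ldots,g_rx$ are distinct. As soon as $L_n$ contains all $g_ig_j^{-1}$ we have $\sum_i1_{B_n}(g_ix)\leq1$ on $O$. Composition with $g_i$ is weak$^*$ continuous, so $\sum_if(g_ix)\leq1$ almost everywhere on $O$. After setting $f=0$ on an invariant null set we obtain
$$
\sum_{y\in Nx}f(y)\leq1,\qquad x\in X.
$$
Thus the non-null set $\{f>c/2\}$ meets each $N$-orbit in a finite set, and Lemma \ref{thin} applies.
\end{pf}

A group is {\em ICC} if it is non-trivial and each conjugacy class other than that of the identity is infinite. Abelian groups have no ICC quotient. A finitely generated group has no ICC quotient if and only if it is virtually nilpotent (see \cite{FHTV}).

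\begin{prop}\label{atomic}
If $G$ has no ICC quotient, an ergodic quasi-invariant probability measure $\mu$ either satisfies {\rm(\ref{small})} or is carried by one orbit.
\end{prop}
\begin{pf}
Suppose that (\ref{small}) fails, and consider the normal subgroups $N$ which have a non-null $N$-wandering set. The trivial subgroup is one of them. Since $G$ is countable, the union of a chain of such subgroups is the union of an increasing sequence of them. By Lemma \ref{limit} and Zorn's lemma there is a maximal one, $N$. Let $B$ be non-null and $N$-wandering.

Suppose that $N\neq G$. The elements of $G/N$ with finite conjugacy class form a non-trivial normal subgroup $N'/N$. We can write $N'$ as an increasing union of conjugation invariant sets $L_n$, each a finite union of cosets of $N$. Then $L_nx$ is a finite union of $N$-orbits, and so $L_nx\cap B$ is finite. Lemmas \ref{thin} and \ref{limit} give a non-null $N'$-wandering set, contradicting maximality.

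Hence $B$ is $G$-wandering. Disjoint subsets of $B$ have disjoint saturations, so $B$ is an atom by ergodicity. An atom of a Radon measure is carried by a point, and the orbit of this point has full measure.
\end{pf}

Measures with $\sup_g\mu(gB)=1$ for all non-null $B$ are the strongly approximately transitive measures of Jaworski \cite{Jaw94}. Proposition \ref{atomic} should be compared with his results on such measures, and with his theorem that groups with no ICC quotient have trivial Poisson boundaries \cite{Jaw04}. Here an arbitrary positive lower bound takes the place of $1$.

\begin{theo}\label{banach}
The following conditions are equivalent for a countable group $G$.
\begin{enumerate}
\item $G$ has no ICC quotient.
\item For every compact Hausdorff $G$-space, every algebraically irreducible representation of $\ell^1(\Sigma)$ on a Banach space with no subspace isomorphic to $c_0$ is induced from a point.
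\end{enumerate}
\end{theo}
\begin{pf}
Suppose (1), and let $\pi$ be a representation on $E$ as in (2). By Lemma \ref{measure} and Proposition \ref{atomic}, $P$ is carried by an orbit $Gx$. The space $E_0=P(\{x\})E$ is non-zero and $G_x$-invariant. For $0\neq\xi\in E_0$ and $b=\sum_gf_g\delta_g$ we have
$$
P(\{y\})\pi(b)\xi=\sum_{g:\,gx=y}f_g(y)U_g\xi .
$$
Every vector of $E$ has the form $\pi(b)\xi$. Taking $y=x$ we see that $\ell^1(G_x)$ acts algebraically irreducibly on $E_0$. Summing over $y$ we see that $\sum_y\|P(\{y\})\zeta\|<\infty$ for all $\zeta\in E$. Hence the map sending $\zeta$ to the function $g\mapsto P(\{x\})U_g^{-1}\zeta$ is an intertwining bijection onto the induced space. Its inverse is the contraction given by $\zeta=\sum_yP(\{y\})\zeta$, so it is an isomorphism. This proves (2).

Suppose that $G$ has an ICC quotient. By Theorem 1 of \cite{FHTV} there is a fully supported probability measure $m$ on $G$ with non-constant bounded harmonic functions. Realize its Poisson boundary $(X,\nu)$ on a compact metrizable $G$-space. Then $\nu$ is $m$-stationary, quasi-invariant and ergodic, and the map sending $h$ to $g\mapsto\int h\,d(g\nu)$ is an isometry from $L^\infty(X,\nu)$ onto the bounded harmonic functions (see \cite{KV,Jaw94}). The measure $\nu$ has no atoms. For otherwise stationarity would make the atoms of maximal mass a finite invariant set, ergodicity would make $\nu$ the uniform measure on it, and all bounded harmonic functions would be constant.

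Let $E\cong L^1(X,\nu)$ be the space of complex measures absolutely continuous with respect to $\nu$. It contains no copy of $c_0$. Let $C(X)$ act by multiplication and $G$ by translation. The isometry above shows that $\{\nu\}$ is norming. A closed invariant subspace is invariant under $L^\infty(X,\nu)$, so it is $L^1(B,\nu)$ for an invariant set $B$, and hence trivial. By Lemma \ref{norming} the representation is algebraically irreducible. It is not induced from a point, because $C(X)$ has no common eigenvector in $E$.
\end{pf}

\begin{cor}\label{integers}
Let $\Sigma$ be given by a homeomorphism of a compact Hausdorff space, and let $\pi$ be an algebraically irreducible representation of $\ell^1(\Sigma)$ on an infinite-dimensional Banach space $E$. Then either $E$ contains a copy of $c_0$, or $\pi$ is equivalent to the representation on $\ell^1(\Z)$ attached to an aperiodic point. In particular $E$ is not reflexive, and an irreducible $*$-representation of $\ell^1(\Sigma)$ is algebraically irreducible if and only if it is finite-dimensional.
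\end{cor}
\begin{pf}
If $E$ contains no copy of $c_0$ then $\pi$ is induced from a point $x$. Since $\ell^1(G_x)$ is commutative, $E_0$ is one-dimensional. So $x$ is aperiodic and the induced space is $\ell^1(\Z)$.
\end{pf}

The first alternative cannot be omitted. If $\sigma$ is minimal and $X$ is infinite, the natural representation of $\ell^1(\Sigma)$ on $C(X)$ is generated by the function $1$, and its closed invariant subspaces are invariant ideals. So it is algebraically irreducible. It is not induced from a point, since $X$ has no isolated points.

\section{Solvable groups}

We now turn to Hilbert spaces and general $A$. A sequence $(\theta_n)$ in a unitary representation $W$ of $G$ is {\em almost invariant} if it is bounded and $\|W_g\theta_n-\theta_n\|\to0$ for each $g$. When $G$ is solvable we fix a left F{\o}lner sequence $(F_n)$.

We shall use the following construction twice. Let $W$ act on a separable Hilbert space $\Hil$ and let $K$ be an abelian normal subgroup of $G$. Decompose $W|K$ over the dual group:
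$$
\Hil=\int^\oplus_{\hat K}\Hil_\gamma\,d\lambda(\gamma),\qquad \Hil_\gamma\neq0,
$$
so that $W_k$ is multiplication by the function $\hat k(\gamma)=\gamma(k)$. The measure $\lambda$ is quasi-invariant under the action of $G/K$ on $\hat K$. Let $\kappa$ be the corresponding Koopman representation on $L^2(\lambda)$; for $\phi\geq0$ it is given by $\kappa_g\phi\geq0$ and $(\kappa_g\phi)^2\lambda=g(\phi^2\lambda)$. For $\zeta\in\Hil$ define $s(\zeta)\in L^2(\lambda)$ by $s(\zeta)(\gamma)=\|\zeta(\gamma)\|$. Since $s(\zeta)^2\lambda$ is the spectral measure of $\zeta$, we have
\begin{equation}\label{modulus}
s(W_g\zeta)=\kappa_gs(\zeta),\quad |\lan\zeta,\theta\ran|\leq\lan s(\zeta),s(\theta)\ran,\quad \|s(\zeta)-s(\theta)\|\leq\|\zeta-\theta\|.
\end{equation}

\begin{lem}\label{uniform}
Let $W$ be a unitary representation of a solvable group $G$. If $\zeta$ is orthogonal to the invariant vectors and $(\theta_n)$ is almost invariant, then
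$$
\sup_{g\in G}|\lan W_g\zeta,\theta_n\ran|\to0.
$$
\end{lem}
\begin{pf}
We may assume that the space is separable, and we use induction on the derived length. For the trivial group $\zeta=0$. Otherwise let $K$ be the last non-trivial term of the derived series. The space of $K$-fixed vectors and its orthogonal complement are $G$-invariant and can be treated separately. On the first the induction hypothesis for $G/K$ applies. So assume that there are no non-zero $K$-fixed vectors, that is, $\lambda(\{1\})=0$.

The functions $(\hat k-1)\phi$, with $k\in K$ and $\phi\in L^2(\lambda)$, then span a dense subspace of $L^2(\lambda)$. Since $\|(\hat k-1)s(\theta_n)\|=\|W_k\theta_n-\theta_n\|\to0$, it follows that $s(\theta_n)\to0$ weakly. By (\ref{modulus}), $(s(\theta_n))$ is almost invariant under $\kappa$. Write $s(\zeta)=\phi_0+\phi_1$, with $\phi_0$ invariant under $\kappa$ and $\phi_1$ orthogonal to the invariant vectors. Then
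$$
|\lan W_g\zeta,\theta_n\ran|\leq|\lan\phi_0,s(\theta_n)\ran|+|\lan\kappa_g\phi_1,s(\theta_n)\ran|.
$$
The first term tends to $0$. The second does so uniformly in $g$, by the induction hypothesis for $G/K$.
\end{pf}

For such a $\zeta$ we may take $\theta_n=|F_n|^{-1}\sum_{g\in F_n}W_g\zeta$. As $\|\theta_n\|^2\leq\sup_g|\lan W_g\zeta,\theta_n\ran|$, we get
\begin{equation}\label{met}
\Big\|\frac1{|F_n|}\sum_{g\in F_n}W_g\zeta\Big\|\to0 .
\end{equation}
This is the mean ergodic theorem along left F{\o}lner sequences, which Bj\"orklund and Fish \cite{BF} proved for groups with no ICC quotient.

Our induction requires a notion wider than that of a covariant representation. A {\em system} $(M,U)$ for $G$ consists of a von Neumann algebra $M$ on a Hilbert space $H$ and unitaries $U_g$ on $H$ such that
$$
U_gMU_g^*=M,\qquad U_gU_hU_{gh}^*\in M.
$$
Then $\beta_g={\rm Ad}\,U_g$ is an action of $G$ on $M'$. We say that the system is {\em norming} if it has a finite norming set $S$, where $M$ replaces $A$ in (\ref{pS}). We may assume that $S$ consists of unit vectors. A system $(\C,V)$ is a projective unitary representation.

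\begin{lem}\label{projections}
Let $(M,U)$ be norming and let $N\subset M'$ be a $\beta$-invariant von Neumann subalgebra. Let $\varphi$ be a $\beta$-invariant faithful normal positive functional, or faithful normal semifinite trace, on $N$. Then $\varphi$ is bounded away from $0$ on the non-zero projections of $N$.
\end{lem}
\begin{pf}
If $e\in N$ is a non-zero projection and $\eta\in eH$ is a unit vector, then $c\leq p_S(\eta)\leq\max_{\xi\in S}\sup_g\|\beta_g(e)\xi\|$. On the other hand, if $e_n$ are projections with $\varphi(e_n)\to0$ and $g_n\in G$ are arbitrary, then $\varphi(\beta_{g_n}(e_n))\to0$, and so $\beta_{g_n}(e_n)\to0$ strongly. Hence $e_n=0$ for large $n$.
\end{pf}

\begin{lem}\label{states}
Let $G$ be solvable, let $(M,U)$ be norming, and let $N\subset M'$ be a $\beta$-invariant von Neumann subalgebra. If every normal state of $N$ is given by a vector of $H$, then $N$ is finite-dimensional.
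\end{lem}
\begin{pf}
We use the standard form of $N$ \cite{Haa}. Each normal positive functional $\psi$ is represented by a unique vector $\psi^{1/2}$ in a self-dual cone, one has
\begin{equation}\label{PS}
\|\psi_1^{1/2}-\psi_2^{1/2}\|^2\leq\|\psi_1-\psi_2\|,
\end{equation}
and there is a unitary representation $W$ of $G$ with $W_g\psi^{1/2}=(\psi\circ\beta_g^{-1})^{1/2}$.

For a unit vector $\xi\in H$ let $\omega_\xi$ be its state on $N$ and let $\hat\xi=\omega_\xi^{1/2}$. For unit vectors $\xi,\eta$,
$$
2-2\lan\hat\xi,\hat\eta\ran\leq\|\omega_\xi-\omega_\eta\|\leq2(1-|\lan\xi,\eta\ran|^2)^{1/2}\leq2-|\lan\xi,\eta\ran|^2 .
$$
If $u\in M$ is unitary then $(uU_g\xi)^{\wedge}=W_g\hat\xi$. By the Russo--Dye theorem it suffices to take unitary $a$ in (\ref{pS}). So, with $\zeta=\sum_{\xi\in S}\hat\xi$, the hypothesis on $N$ gives
\begin{equation}\label{cone}
\sup_g\lan W_g\zeta,\psi^{1/2}\ran\geq c^2/2\quad\mbox{for every normal state }\psi\mbox{ of }N.
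\end{equation}

The projection $\zeta_0$ of $\zeta$ onto the invariant vectors lies in the closed convex hull of the orbit of $\zeta$. Hence $\zeta_0=\varphi^{1/2}$ for an invariant normal positive functional $\varphi$. Its support $e$ is $\beta$-invariant. Suppose that $e\neq1$, and take a normal state $\psi$ with $\psi(e)=0$. The states $\psi_n=|F_n|^{-1}\sum_{g\in F_n}\psi\circ\beta_g^{-1}$ vanish on $e$, so $\psi_n^{1/2}\perp\zeta_0$. By (\ref{PS}) the sequence $(\psi_n^{1/2})$ is almost invariant. Lemma \ref{uniform}, applied to $\zeta-\zeta_0$, now contradicts (\ref{cone}).

Thus $\varphi$ is faithful. By Lemma \ref{projections}, $N$ has no infinite family of mutually orthogonal non-zero projections, and so it is finite-dimensional.
\end{pf}

This argument is not available for $N=M'$ when $M=\C$, because an average of vector states of $B(H)$ need not be a vector state. We will replace the averages by sums with random signs.

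In the next three lemmas $G$ is solvable, $V$ is a projective unitary representation of $G$ on a separable space $H\neq0$, and $K$ is an abelian normal subgroup such that {\em $V(K)$ has no non-zero finite-dimensional invariant subspace}. Let $D$ be the closed linear span of $V(K)$, which is a C$^*$-algebra. We apply the construction preceding Lemma \ref{uniform} to $W_g=V_g\otimes\overline{V_g}$ on $H\otimes\overline H$, and put
$$
q(\eta)=s(\eta\otimes\overline\eta),\qquad\mbox{so that}\quad\|q(\eta)\|=\|\eta\|^2 .
$$
If a Hilbert--Schmidt operator $T$ is an eigenvector for $W|K$, then the compact operator $T^*T$ commutes with $V(K)$, and hence $T=0$. Thus $\lambda$ has no atoms and $W$ has no non-zero invariant vectors.

\begin{lem}\label{filter}
For $0\leq\phi\in L^2(\lambda)$ and $\epsilon>0$ there is a finite family $(a_j)$ in $D$ such that $\sum_ja_j^*a_j=1$ and
$$
\sum_j\lan\phi,q(a_j\eta)\ran\leq\epsilon\|\eta\|^2,\qquad\eta\in H.
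$$
\end{lem}
\begin{pf}
We may assume that $\|\phi\|=1$. Fix an integer $r$. Choose real continuous functions $\psi_1,\ldots,\psi_m$ on the unit circle $\T$ and points $z_1,\ldots,z_m\in\T$ such that $\sum_l\psi_l^2=1$ and $|z-z_l|\leq1/r$ on the support of $\psi_l$. Let $\delta>0$ be a number to be specified in terms of these data.

We have $V_kV_l=b(k,l)V_lV_k$ for a bicharacter $b$ of $K$. Put $\Phi(k)=\int\hat k\,\phi^2d\lambda$, and fix an invariant mean on $K$. As $\lambda$ has no atoms, $|\Phi|^2$ has mean zero by Wiener's lemma. Given $k_1,\ldots,k_{t-1}$, the set of $k$ with $|b(k,k_i)-1|<\delta$ for all $i<t$ has positive mean, because finitely many of its translates cover $K$. So we can choose $k_1,\ldots,k_r$ successively with
$$
|b(k_t,k_i)-1|<\delta,\qquad|\Phi(k_tk_i^{-1})|\leq1/r\qquad(i<t).
$$
Then $w=r^{-1}\sum_i\hat k_i$ satisfies $\|w\phi\|^2\leq2/r$. For $\theta\in H$ and $z\in\T$,
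$$
\|(\hat k_i-1)q(\theta)\|=\|W_{k_i}(\theta\otimes\overline\theta)-\theta\otimes\overline\theta\|\leq2\|\theta\|\,\|(V_{k_i}-z)\theta\|.
$$
Since $1\leq|w|+r^{-1}\sum_i|\hat k_i-1|$, we obtain, for any $j=(j_1,\ldots,j_r)\in\{1,\ldots,m\}^r$,
\begin{equation}\label{eigen}
\lan\phi,q(\theta)\ran\leq(2/r)^{1/2}\|\theta\|^2+\frac2r\sum_i\|\theta\|\,\|(V_{k_i}-z_{j_i})\theta\|.
\end{equation}

Put $a_j=\psi_{j_r}(V_{k_r})\cdots\psi_{j_1}(V_{k_1})$. Let $a_{j,i}$ be the same product with the factor $\psi_{j_i}(V_{k_i})$ multiplied by $V_{k_i}-z_{j_i}$. Summing over $j_r,j_{r-1},\ldots$ in turn gives $\sum_ja_j^*a_j=1$ and $\sum_ja_{j,i}^*a_{j,i}\leq r^{-2}$. Since $V_k\psi(V_l)=\psi(b(k,l)V_l)V_k$ and the $\psi_l$ are uniformly continuous, we can specify $\delta$ so that
$$
\|(V_{k_i}-z_{j_i})a_j-a_{j,i}\|\leq r^{-1}m^{-r/2}
$$
for all $i$ and $j$. Then $\sum_j\|(V_{k_i}-z_{j_i})a_j\eta\|^2\leq4r^{-2}\|\eta\|^2$ for each $i$. Now sum (\ref{eigen}) over $j$ with $\theta=a_j\eta$ and use the Cauchy--Schwarz inequality:
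$$
\sum_j\lan\phi,q(a_j\eta)\ran\leq\big((2/r)^{1/2}+4/r\big)\|\eta\|^2 .
$$
It remains to take $r$ large.
\end{pf}

For $0\leq\phi\in L^2(\lambda)$ define a seminorm on $H\otimes\overline H$ by
$$
\|T\|_\phi=\sup_g\lan\kappa_g\phi,s(T)\ran\leq\|\phi\|\,\|T\|.
$$
Fix a unit vector $\xi\in H$ and independent uniform random signs $(\varepsilon_h)_{h\in G}$, and put
$$
\eta_n=|F_n|^{-1/2}\sum_{h\in F_n}\varepsilon_hV_h\xi,\qquad\mbox{so that}\quad\Ex\|\eta_n\|^2=1.
$$
We need Bonami's inequality \cite{Bon}: a real polynomial $Q$ of degree at most two in the $\varepsilon_h$ satisfies $\Ex Q^4\leq81(\Ex Q^2)^2$. By Minkowski's inequality, applied to the squares of the real coordinates, $\Ex\|Q\|^4\leq81(\Ex\|Q\|^2)^2$ holds for coefficients in a Hilbert space.

\begin{lem}\label{random}
If $\phi\geq0$ is orthogonal to the $\kappa$-invariant vectors, then $\Ex\|a\eta_n\otimes\overline{a\eta_n}\|_\phi\to0$ for every $a\in D$.
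\end{lem}
\begin{pf}
Approximating $a$ by linear combinations of the $V_k$, it suffices to prove that $\Ex\|V_k\eta_n\otimes\overline{V_l\eta_n}\|_\phi\to0$ for $k,l\in K$. We have
$$
V_k\eta_n\otimes\overline{V_l\eta_n}=(V_k\otimes\overline{V_l})\frac1{|F_n|}\sum_{h\in F_n}W_h(\xi\otimes\overline\xi)+T_n,
$$
where
$$
T_n=\frac1{|F_n|}\sum_{h,h'\in F_n,\ h\neq h'}\varepsilon_h\varepsilon_{h'}\,V_kV_h\xi\otimes\overline{V_lV_{h'}\xi}.
$$
The first term tends to $0$ in norm by (\ref{met}). To estimate $T_n$, define a unit vector $\theta_n\geq0$ of $L^2(\lambda)$ by
$$
\theta_n^2=\frac1{|F_n|^2}\sum_{(h,h')\in kF_n\times lF_n}s(V_h\xi\otimes\overline{V_{h'}\xi})^2 .
$$
Then $(\kappa_g\theta_n)^2$ is the same average taken over $gkF_n\times glF_n$. So $\|\kappa_g\theta_n-\theta_n\|^2\leq\|(\kappa_g\theta_n)^2-\theta_n^2\|_{L^1}\to0$, and $(\theta_n)$ is almost invariant.

The products $\varepsilon_h\varepsilon_{h'}$ belonging to distinct unordered pairs are orthonormal. Hence, at almost every point of $\hat K$, we have $\Ex\,s(T_n)^2\leq2\theta_n^2$, and so $\Ex\,s(T_n)^4\leq324\,\theta_n^4$. For $R>0$ it follows that
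$$
\Ex\|(s(T_n)-R\theta_n)_+\|^2\leq\int_{\{\theta_n>0\}}\frac{\Ex\,s(T_n)^4}{R^2\theta_n^2}\,d\lambda\leq\frac{324}{R^2}.
$$
As $\kappa_g\phi\geq0$, this gives
$$
\Ex\|T_n\|_\phi\leq R\sup_g\lan\kappa_g\phi,\theta_n\ran+18\|\phi\|/R.
$$
Let $n\to\infty$, using Lemma \ref{uniform} for $\kappa$, and then let $R\to\infty$.
\end{pf}

\begin{lem}\label{projective}
The system $(\C,V)$ is not norming.
\end{lem}
\begin{pf}
Suppose that $S$ is norming with constant $c$, and put $\phi=c^{-2}\sum_{\zeta\in S}q(\zeta)$. Since $|\lan V_g\zeta,\eta\ran|^2=\lan W_g(\zeta\otimes\overline\zeta),\eta\otimes\overline\eta\ran$, it follows from (\ref{modulus}) that
$$
\|\eta\|^2\leq\sup_g\lan\kappa_g\phi,q(\eta)\ran,\qquad\eta\in H.
$$
Let $\phi_0\geq0$ be the projection of $\phi$ onto the $\kappa$-invariant vectors, and let $Y=\{\phi_0=0\}$. Multiplication by $1_Y$ commutes with $\kappa$, so $\phi_1=1_Y\phi$ is orthogonal to the invariant vectors. By dominated convergence there is an $R$ such that $\phi_2=(\phi-\phi_1-R\phi_0)_+$ has norm at most $1/2$. From $\phi\leq R\phi_0+\phi_1+\phi_2$ we get
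$$
\tfrac12\|\eta\|^2\leq\lan R\phi_0,q(\eta)\ran+\|\eta\otimes\overline\eta\|_{\phi_1}.
$$
Take $(a_j)$ from Lemma \ref{filter} for $R\phi_0$ and $\epsilon=1/4$. Substitute $\eta=a_j\eta_n$, sum over $j$ and take expectations:
$$
\tfrac12\leq\tfrac14+\sum_j\Ex\|a_j\eta_n\otimes\overline{a_j\eta_n}\|_{\phi_1}.
$$
For large $n$ this contradicts Lemma \ref{random}.
\end{pf}

\begin{prop}\label{commutant}
If $G$ is virtually solvable and $(M,U)$ is a norming system, then $M'$ is finite-dimensional.
\end{prop}
\begin{pf}
Two operations preserve the norming property. We may restrict to a subgroup $G_0$ of finite index, replacing $S$ by $\bigcup_tU_tS$, where $t$ runs over representatives of the cosets $G_0t$. We may also cut down by a projection $e$ commuting with $M$ and all the $U_g$, replacing $S$ by $eS$. In particular we may assume that $G$ is solvable. We use induction on its derived length, which neither operation increases.

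Every normal state of an abelian von Neumann algebra is a vector state, so the centre of $M$ is finite-dimensional by Lemma \ref{states}. A subgroup of finite index fixes its minimal projections. Cutting down by each of them, we may assume that $M$ is a factor.

If $M$ is infinite, it contains a sequence of isometries $v_i$ with orthogonal ranges. A normal state $\sum_i\lan\,\cdot\,\xi_i,\xi_i\ran$ of $M'$ is then given by the vector $\sum_iv_i\xi_i$, and Lemma \ref{states} applies to $N=M'$.

If $M$ is of type II$_1$, then $M'$ is of type II and has the faithful normal semifinite trace $e\mapsto\dim_M(eH)$. This trace is $\beta$-invariant, because automorphisms of $M$ preserve its tracial state. It takes arbitrarily small positive values, so this case is excluded by Lemma \ref{projections}.

There remains the case $H=\C^n\otimes H_0$ and $M=M_n\otimes1$. Then $U_g=u_g\otimes V_g$ for a projective unitary representation $V$ on $H_0$. Testing against vectors $e_1\otimes\eta$ shows that the components in $H_0$ of the vectors of $S$ form a norming set $S_0$ for $(\C,V)$. The orbits of these vectors span a dense subspace, so $H_0$ is separable. We must show that $\dim H_0<\infty$, and this is now clear if $G$ is trivial.

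Otherwise let $K$ be the last non-trivial term of the derived series. The algebra $V(K)''$, together with the unitaries $V_t$ for coset representatives $t$, is a system for $G/K$ with norming set $S_0$. By the induction hypothesis $V(K)'$ is finite-dimensional. Hence the span $H_1$ of all finite-dimensional $V(K)$-invariant subspaces is finite-dimensional. It is $V(G)$-invariant because $K$ is normal. The restriction of $V$ to $H_0\ominus H_1$ is norming, and so $H_0=H_1$ by Lemma \ref{projective}.
\end{pf}

\begin{theo}\label{hilbert}
Let a countable virtually solvable group $G$ act on a unital C$^*$-algebra $A$, and let $\pi$ be a $*$-representation of $\ell^1(G,A)$ on a Hilbert space $H$. Then $H$ is finitely generated as an algebraic $\ell^1(G,A)$-module if and only if $\pi(A)'$ is finite-dimensional. In particular, a topologically irreducible $\pi$ is algebraically irreducible if and only if $\pi|A$ is a finite direct sum of irreducible representations.
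\end{theo}
\begin{pf}
If $H$ is finitely generated then $(\pi(A)'',U)$ is norming by Lemma \ref{norming}, and Proposition \ref{commutant} applies. The commutant $\pi(A)'$ is finite-dimensional exactly when $\pi|A$ is a finite direct sum of irreducible representations. In that case each summand is algebraically irreducible under $A$ by \cite{Kad}, so $H$ is finitely generated. The last statement follows from Lemma \ref{norming}.
\end{pf}

\begin{cor}\label{commutative}
Let a countable virtually solvable group $G$ act on a compact Hausdorff space $X$. Every algebraically irreducible representation of $\ell^1(\Sigma)$ on a Hilbert space, whether $*$-preserving or not, is finite-dimensional. In particular this is true of $\ell^1(G)$.
\end{cor}
\begin{pf}
The group $C(X,\T)\rtimes G$ is amenable as a discrete group, so its bounded representations on Hilbert spaces are similar to unitary ones \cite{Dix}. Its elements span a dense subspace of $\ell^1(\Sigma)$, and so we may assume that $\pi$ is a $*$-representation. By Theorem \ref{hilbert}, $H$ is a finite direct sum of irreducible, hence one-dimensional, representations of $C(X)$.
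\end{pf}

\section{An amenable example}

Let $X=\{0,1\}^\Z$, and let $\mu$ be the product of the measures giving mass $1/3$ to $0$ and $2/3$ to $1$. For a finite set $I\subset\Z$ put $X_I=\{0,1\}^I$. We regard points of $X_I$ as cylinder sets and functions on $X_I$ as functions on $X$. A permutation $g$ of $X_I$ acts on $X$ by changing only the coordinates in $I$, and it defines a unitary on $L^2(X,\mu)$ by
$$
U_g\eta=(d(g\mu)/d\mu)^{1/2}\,\eta\circ g^{-1}.
$$
Let $L_I$ be the finite group of unitaries $fU_g$, where $f:X_I\to\{\pm1\}$ and $g$ is a permutation of $X_I$. The union $L=\bigcup_IL_I$ is a countable locally finite group, normalized by the unitary $U_\sigma$ of the shift. So the group $\Gamma$ generated by $L$ and $U_\sigma$ is amenable.

The first lemma is essentially the known universality of reversible gates (see \cite{Tof}). We include a proof by the commutator device of Barrington \cite{Bar}.

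\begin{lem}\label{generation}
$\Gamma$ is generated by $U_\sigma$ and $L_{\{0,1,2,3\}}$.
\end{lem}
\begin{pf}
Let $\Gamma_0$ be the subgroup they generate. It contains the transpositions of adjacent coordinates, and hence $L_J$ whenever $|J|\leq4$.

Let $|J|=3$. For an even permutation $a$ of $X_J$, and a word $w$ on a finite set of coordinates disjoint from $J$, let $a^w$ be the map which applies $a$ to the points agreeing with $w$ and fixes all others. It belongs to $\Gamma_0$ when $w$ has length at most one. For words $w,w'$ on disjoint sets we have $[a^w,b^{w'}]=[a,b]^{ww'}$. Since the alternating group on eight points is perfect, all the $a^w$ belong to $\Gamma_0$.

Thus $\Gamma_0$ contains the alternating group of each three-dimensional face of the cube $X_I$. The alternating groups of two intersecting sets, each with at least three points, generate the alternating group of their union. So $\Gamma_0$ contains all even permutations of $X_I$. Any permutation of $X_I$ becomes even when a coordinate is added to $I$, so $\Gamma_0$ contains all the $U_g$.

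Conjugating the function $(-1)^{x_0}$ by these, we obtain every sign function on $X_I$ which equals $-1$ at exactly half of the points. Their products give every sign function which equals $-1$ at an even number of points. Adding a coordinate again, we obtain all sign functions.
\end{pf}

The next proof matches atoms of equal mass, using distant coordinates as a reservoir. This is a commutative version of the embezzlement of van Dam and Hayden \cite{vDH}, and is related to the homogeneity theorem of Connes and St{\o}rmer \cite{CS}.

\begin{lem}\label{matching}
$\sup_{u\in L}|\lan u1,\eta\ran|\geq\|\eta\|/\sqrt8$ for all $\eta\in L^2(X,\mu)$.
\end{lem}
\begin{pf}
By continuity we may assume that $\eta$ is a function on some $X_I$. The functions $u1$ are real, the real or the imaginary part of $\eta$ has norm at least $\|\eta\|/\sqrt2$, and $L$ contains the sign functions. So it suffices to show that $\sup_g\lan U_g1,\eta\ran\geq1/2$ when $\eta\geq0$ and $\|\eta\|=1$.

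Let $\eta_0$ be the largest function with $0\leq\eta_0\leq\eta$ whose square takes values in $\{0\}\cup\{2^k:k\in\Z\}$. The measure $\nu=\eta_0^2\mu$ has total mass $t\in[1/2,1]$. Let $J\supset I$ have $m$ elements. For $y\in X_J$, each of $\mu(y)$ and $\nu(y)$ is zero or of the form $2^l3^{-m}$ with $l\in\Z$. Put
$$
\mu_l=\mu\{y\in X_J:\mu(y)=2^l3^{-m}\},\qquad\nu_l=\nu\{y\in X_J:\nu(y)=2^l3^{-m}\}.
$$
Condition on the coordinates in $I$. This shows that $(\mu_l)$ and $(\nu_l)$ are finite positive combinations, of total weights $1$ and $t$, of translates of the binomial distribution with parameters $m-|I|$ and $2/3$. Neither the weights nor the translations depend on $J$. The binomial distribution is unimodal and its maximum tends to $0$, so its $\ell^1$-distance from a fixed translate tends to $0$ as $m\to\infty$. Hence $\sum_l|\nu_l-t\mu_l|\to0$, and therefore $\sum_l\min(\mu_l,\nu_l)\to t$.

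Choose a permutation $g$ of $X_J$ which, for each $l$, maps as many points of $\mu$-mass $2^l3^{-m}$ as possible to points of $\nu$-mass $2^l3^{-m}$. Then
$$
\lan U_g1,\eta\ran\geq\lan U_g1,\eta_0\ran=\sum_{y\in X_J}\big(\mu(g^{-1}y)\nu(y)\big)^{1/2}\geq\sum_l\min(\mu_l,\nu_l).
$$
The right-hand side tends to $t\geq1/2$.
\end{pf}

\begin{theo}\label{example}
The locally finite group $L$ and the finitely generated amenable group $\Gamma$ have unitary representations on the infinite-dimensional space $L^2(X,\mu)$ which are algebraically irreducible for $\ell^1(L)$ and $\ell^1(\Gamma)$ respectively.
\end{theo}
\begin{pf}
An operator commuting with the sign functions is multiplication by some $f\in L^\infty(X,\mu)$. If it also commutes with the $U_g$, then $f$ is unaffected by changes of finitely many coordinates, and is constant by the zero-one law. So $L$ acts topologically irreducibly, and hence so does $\Gamma$. By Lemma \ref{matching} the set $\{1\}$ is norming for both groups, and Lemma \ref{norming} applies. Finally $\Gamma$ is finitely generated by Lemma \ref{generation}.
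\end{pf}

Since $\Gamma$ normalizes $C(X)$, the same space carries an algebraically irreducible $*$-representation of $\ell^1(\Gamma,C(X))$, whose underlying measure is non-atomic.

Some questions remain open here. We have not determined the exact class of groups for which Corollary \ref{commutative} holds, and we do not know whether it holds for solvable groups with reflexive spaces in place of Hilbert spaces. Nor have we classified the algebraically irreducible representations on spaces containing $c_0$, even for $G=\Z$.

\end{document}
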